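\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathsf M}
\newcommand{\EL}{\mathsf E}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\n}{\mathfrak n}
\newcommand{\Proof}{\par\medskip\centerline{\bf Proof:}\nopagebreak\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Einstein-Weyl equations\\ admit no action principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Einstein-Weyl equations are not equivalent to the Euler-Lagrange equations of any local Lagrangian, in any dimension $n\geq 3$ and any signature. The Lagrangian may have arbitrary finite order, need not be covariant, and may involve auxiliary fields or potentials. We also show that a Lagrangian which is stationary at all Einstein-Weyl structures is, up to a divergence, at least quadratic in the equations. The obstruction lies in the transport of polarizations along null geodesics.
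\end{abstract}

\section{Introduction}

Let $[g]$ be a conformal structure on a manifold of dimension $n\geq 3$, and let $D$ be a torsion-free connection preserving it, so that $Dg=-2\omega\otimes g$ for a covector $\omega$. Such a pair is called Einstein-Weyl if
\begin{equation}
E_{ab}:=R_{(ab)}-\frac{s}{n}\,g_{ab}=0,
\label{EW}
\end{equation}
where $R_{ab}$ is the Ricci tensor of $D$ and $s=g^{ab}R_{ab}$. When $\omega$ is closed, these are locally the Einstein equations, which come from the Einstein-Hilbert action.

Solutions with non-closed $\omega$ matter in several subjects (see the survey \cite{CP}):

\begin{itemize}
\item {\it Twistor theory\/}: in 3D, equations (\ref{EW}) describe families of rational curves on complex surfaces, and quotients of self-dual four-manifolds \cite{Hitchin,JT}.

\item {\it Dispersionless integrable systems\/}: the $SU(\infty)$ Toda equation, the dKP equation and many others are reductions of (\ref{EW}), see \cite{Ward,DMT,FK,DFK}.

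\item {\it Supergravity\/}: Einstein-Weyl spaces enter the classification of supersymmetric solutions and near-horizon geometries, see the references in \cite{KR}.
\end{itemize}

\noindent This has kept the following question alive: {\bf Do the Einstein-Weyl equations come from an action principle?}

Pedersen and Tod \cite{PT} suggested that a Chern-Simons term for $\omega$ might help in 3D. The closest result known to us is due to Klemm and Ravera \cite{KR}, who describe the question as a long-standing open problem. They constructed a three-dimensional metric-affine action with Chern-Simons terms and Lagrange multipliers. Once the trace-free part of the nonmetricity is set to zero, its field equations reduce to (\ref{EW}) together with a further equation, of monopole type, which ties $d\omega$ to $s$. Thus their action describes a subclass of the solutions. They left higher dimensions open.

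System (\ref{EW}) has fewer equations than unknowns, so any variational formulation must rewrite it, and may use other fields. We are therefore dealing with the multiplier form of the inverse problem of the calculus of variations \cite{AD,Henneaux,Khavkine}. Two constructions have to be discounted, since they apply to every system of PDEs. The first is a Lagrangian quadratic in $E$. The second is $\psi^{ab}E_{ab}$, which adds a propagating field $\psi$. In neither case is the linearized theory equivalent to the original one.

We answer the question in the negative. Denote by $\ell$ the linearization of (\ref{EW}) and by $\ell^*$ its formal adjoint. For every $n\geq3$ and every signature we prove the following.

\begin{itemize}
\item Every local differential operator taking solutions of $\ell$ to solutions of $\ell^*$ is trivial. In particular, (\ref{EW}) has no non-trivial presymplectic current (Theorem \ref{T1}).

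\item If all Einstein-Weyl structures are extremals of a Lagrangian $L(g,\omega)$, then $L$ is, up to a divergence, at least quadratic in $E$ and its derivatives (Theorem \ref{T2}).

\item No Lagrangian, in any finite collection of fields, has field equations equivalent to (\ref{EW}) (Theorem \ref{T3}). The equivalence, defined in Sect.~5, is a weak one. It allows gauge freedom and auxiliary fields, and also potentials, which depend on $(g,\omega)$ non-locally.
\end{itemize}

The reason is geometric. The characteristic variety of $\ell$ is the null cone of $[g]$, and the polarization of a high-frequency perturbation is carried along null geodesics by $D$. A Lagrangian would supply a pairing of polarizations preserved by this transport. But $D$ changes lengths, and the conformal weights of the polarizations are incompatible with such a pairing. The only exception occurs for $n=6$, where it is removed by a curvature term.

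Sect.~2 collects what we need about $\ell$ and the jets of solutions, and Sect.~3 treats the transport equation. The theorems are proved in Sect.~4 and~5. The tensor calculations are given in the Appendix, Sect.~6.

\bigskip

\noindent{\bf Conventions.} Everything is local. A {\it differential function\/} is a smooth function of $x$ and of finitely many derivatives of the unknowns, defined on an open set of jets which we shrink when necessary. Lagrangians are differential functions, with no invariance assumed. Until Sect.~5, operators are polynomials in the total derivatives $\D_a$ whose coefficients are differential functions. The symbol of $\D_a$ is $\xi_a$. Covectors $\xi,\eta$ are complex, so the null cone $|\xi|^2=g^{ab}\xi_a\xi_b=0$ is available in any signature.

\section{Preliminaries}

Fix coordinates and represent $[g]$ by the metric with $|\det g|=1$. The Christoffel symbols of $D$ satisfy
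\begin{equation}
\omega_a=\frac1n\Gamma^c_{ac},\qquad
\partial_ag_{bc}=\Gamma^d_{ab}g_{dc}+\Gamma^d_{ac}g_{bd}-2\omega_ag_{bc}.
\label{Gamma}
\end{equation}
At each point this is a linear isomorphism between symmetric $\Gamma$ and pairs $(\partial g,\omega)$. On densities of weight $w$ we have $D=d+w\omega$. From now on $g$ is given weight $2$, so that it is parallel. Volume densities have weight $-n$, and $D_a^*=-D_a$. Let $V$ be the bundle of trace-free symmetric endomorphisms of the tangent bundle, with its trace form $\langle\ ,\,\rangle$, and let $V[w]$ be its product with the densities of weight $w$.

Vary a solution by $\delta g=h\in V$ and $\delta\omega=\alpha$, and replace $\alpha$ by
$$
\beta_a=(n-2)\alpha_a-D^bh_{ab}.
$$
This change of variables is invertible. For $n=3$, the condition $\beta=0$ is, up to terms algebraic in $h$, the linearization of the formula for $\omega$ in \cite{FK}. We normalize $\ell$ to be the linearization of $-2E$. Then (see the Appendix)
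\begin{equation}
\ell(h,\beta)=Ph+2K\beta,\qquad \ell^*\psi=(P^*\psi,\,2K^*\psi),\qquad \psi\in V[2-n].
\label{ell}
\end{equation}
Here $K\beta$ is the trace-free part of $D_{(a}\beta_{b)}$, while $P$ and $P^*$ both differ from $\Box=D^aD_a$ by terms of order zero. Comparison of principal symbols shows that $AP=0$ or $P^*A=0$ implies $A=0$. Hence
\begin{equation}
A\ell=0\ \Rightarrow\ A=0,\qquad \ell^*A=0\ \Rightarrow\ A=0.
\label{cancel}
\end{equation}
The symbol $k(\xi)$ of $K$ is injective for all $\xi\ne0$, because $\xi_{(a}v_{b)}$ has rank at most two and so cannot be a non-zero multiple of $g$. Its image will be denoted by $W\subset V$, so that $W^\perp=\{h:\ h\xi=0\}$. Invariance under diffeomorphisms gives an operator $G$ from vector fields to pairs $(h,\beta)$ such that
\begin{equation}
G=(K_0,G_1),\qquad \ell G=PK_0+2KG_1=0.
\label{gauge}
\end{equation}
Here $K_0$ is the conformal Killing operator, whose symbol is again $k(\xi)$.

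\medskip

Next we describe the jets of solutions. We assign order $r$ to the $r$-th derivatives of $g$ and to the $(r-1)$-st derivatives of $\omega$. Then $-2E$ is affine in the variables of order two, with symbol
$$
\sigma(\eta)(h,\alpha)=|\eta|^2h+2k(\eta)\bigl((n-2)\alpha-h\eta\bigr).
$$
This map is onto whenever $|\eta|^2\ne0$. Therefore $q\mapsto q\sigma$ is injective on polynomial rows $q(\eta)$, which means that every prolongation of (\ref{EW}) has maximal rank in its highest derivatives. So the prolonged equations define a tower of affine bundles $\E^r\to\E^{r-1}$, $r\geq1$, with no constraints on $\E^0$ and $\E^1$. We denote its limit by $\E$. A differential function vanishing on $\E$ is a linear combination of $E$ and its total derivatives. By the Cartan-K\"ahler theorem, every point of $\E^r$ is the jet of an analytic solution.

Let $\M=\bigoplus_r\M_r$ be the module of linear functions of $(h,\alpha)$ with polynomial coefficients in $\eta$, taken modulo the rows $q\sigma$. It is graded by $\deg h=0$, $\deg\alpha=\deg\eta=1$. Then $\M_r$ is the complexified cotangent space of the fibre of $\E^r\to\E^{r-1}$. A function $f$ on $\E^r$ has a differential $[f]_r\in\M_r$ along the fibres, and
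\begin{equation}
[\D_af]_{r+1}=\eta_a[f]_r .
\label{lead}
\end{equation}

\begin{lemma}\label{L1}
{\rm (a)} Multiplication by a non-zero linear form in $\eta$ is injective on $\M$.

\noindent{\rm (b)} If $c_a\in\M$ satisfy $\eta_ac_b=\eta_bc_a$, then $c_a=\eta_ac$ for a unique $c\in\M$.
\end{lemma}

\Proof

(a) Let $\lambda c=q\sigma$ with $\lambda$ linear. Since $n\geq3$, non-null covectors are dense in the hyperplane $\lambda=0$, so $q$ vanishes on it. Thus $q=\lambda q'$ and $c=q'\sigma$.

(b) After a linear change of variables, $|\eta|^2$ is not identically zero on the subspace $\eta_1=\eta_2=0$. If $\eta_1c_2-\eta_2c_1=q\sigma$, then $q$ vanishes on this subspace, so $q=\eta_1q_2-\eta_2q_1$. It follows that $\eta_1$ divides $c_1-q_1\sigma$, that is, $c_1=\eta_1c$ in $\M$. Now $\eta_1(c_a-\eta_ac)=0$, and (a) applies.

\medskip

The next statement is a case of Marvan's theorem on zero-curvature representations in more than two independent variables \cite{Marvan}. We include the short argument.

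\begin{lemma}\label{L2}
Let $A_a$ be matrix differential functions on $\E$ such that the operators $\D_a-A_a$ commute. Then locally there is an invertible matrix differential function $z$ with $\D_az=A_az$.
\end{lemma}

\Proof

The commuting operators $\nabla_a=\D_a-[A_a,\cdot\,]$ act on matrix-valued contact forms on $\E$. Contact one-forms are filtered by order, with graded module $\M$, on which $\nabla_a$ acts as $\eta_a$. Applying the vertical differential $d_V$ to the commutativity condition gives $\nabla_ad_VA_b=\nabla_bd_VA_a$. By Lemma \ref{L1}(b) and descending induction on the order, $d_VA_a=\nabla_a\theta$ for a contact one-form $\theta$.

Put $\Omega=A_adx^a+\theta$. Its curvature $d\Omega-\Omega\wedge\Omega$ lies in the tensor square of the module of contact one-forms, and is killed by $\nabla_a$ by the Bianchi identity. The part of highest order in the first factor is then killed by $\eta_a$. By Lemma \ref{L1}(a) the curvature vanishes. Since $\Omega$ lives on some $\E^r$, the equation $dz=\Omega z$ can be solved by the Frobenius theorem.

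\section{Transport along null geodesics}

Let $B(\xi)$ be a tensor-valued homogeneous function on the null cone. Its covariant derivative along a null geodesic, with $\xi$ parallel, is
$$
\T B=\xi^a(D_aB)(\xi).
$$
Let each of $P_1,P_2$ be one of $P,P^*$. If $A$ and $A'$ have order at most $m$ and the same symbol $B$ of order $m$, then $P_1A-A'P_2$ has order at most $m+1$, and
\begin{equation}
\sigma_{m+1}(P_1A-A'P_2)=2\,\T B\qquad\text{on the null cone}.
\label{transport}
\end{equation}
To see this, write the leading part of $A$ as $B^{a_1\dots a_m}D_{a_1}\cdots D_{a_m}$ and apply the Leibniz rule. Commuting covariant derivatives lowers the order by two, and the lower terms of $A,A'$ contribute multiples of $|\xi|^2$. This is the transport law of geometrical optics, cf.~\cite{Dencker}.

Two kinds of symbols will occur. Both are holomorphic and homogeneous of degree $m$ on the null cone with its vertex removed:
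\begin{itemize}
\item $H^-_m$ consists of those $B$ for which $B(\xi)$ is a bilinear form on $V$, of weight $2-n$;
\item $H^+_m$ consists of those $B$ for which $B(\xi)$ is a bilinear form on $W^\perp$, of weight $n-2$.
\end{itemize}
These are spaces of sections of holomorphic vector bundles over a projective quadric of positive dimension. Hence they are finite-dimensional, and vanish for $m\ll0$. The conformal linear group acts on them, so they define vector bundles to which $D$ applies.

\begin{lemma}\label{L3}
Let $B$ be a differential function on $\E$ with values in $H^\pm_m$.

\noindent{\rm (a)} If $B$ and $\T B$ have order at most $r\geq1$, then locally $B$ has order at most $r-1$.

\noindent{\rm (b)} If $\T B=0$, then locally $B$ depends only on $(x,g)$, and its values are $\co(g)$-invariant.
\end{lemma}

\Proof

(a) The fibres of $\E^r\to\E^{r-1}$ preserve $g$, so we may keep $\xi$ fixed along them. The connection coefficients have order one. Hence (\ref{lead}) gives
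\begin{equation}
[(\T B)(\xi)]_{r+1}=(\xi\cdot\eta)\,[B(\xi)]_r,
\label{lead2}
\end{equation}
and $[B(\xi)]_r=0$ by Lemma \ref{L1}(a).

(b) By (a), $B$ has order zero. For fixed $(x,g,\xi)$ the equation $(\T B)(\xi)=0$ is then affine in $\Gamma$. It holds for an open set of real $\Gamma$, since $\E^1$ is unconstrained, so its linear part vanishes for all complex $\Gamma$. Take $A\in\co(g)$, choose $l$ with $l\cdot\xi=1$, and set
$$
\Gamma^c_{ab}=l_aA^c_b+l_bA^c_a-l_al_bA^c_d\xi^d .
$$
Then $\xi^a\Gamma^c_{ab}=A^c_b$, and $\xi^a\partial_ag=0$ by (\ref{Gamma}). The linear part therefore equals $(A\cdot B)(\xi)$. As $\xi$ is arbitrary, $A\cdot B=0$.

\medskip

It remains to find the invariants.

\begin{lemma}\label{L4}
{\rm (a)} Let $B\in H^-_m$ be non-zero and $\co(g)$-invariant, with $B(V,W)=0$. Then $n=6$, $m=4$, and $B$ is a multiple of $B_0(h,h')=h(\xi,\xi)\,h'(\xi,\xi)$.

\noindent{\rm (b)} The space $H^+_m$ has no non-zero $\co(g)$-invariant elements.
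\end{lemma}

\Proof

The group $SO(n,\mathbb C)$ is transitive on non-zero null covectors, so an invariant $B$ is determined by one value $b=B(\xi)$. Choose a null $l$ with $l\cdot\xi=1$, and let $\Sigma=\{\xi,l\}^\perp$. The boost which acts on $\xi,\Sigma,l$ with eigenvalues $1,0,-1$ grades $V$ as follows:
\begin{gather*}
V_2=\mathbb C\,\xi\odot\xi,\qquad V_1=\xi\odot\Sigma,\qquad
V_0=\mathbb C\,k(\xi)l\oplus S^2_0\Sigma,\\
V_{-1}=l\odot\Sigma,\qquad V_{-2}=\mathbb C\,l\odot l .
\end{gather*}
We have $W=V_2\oplus V_1\oplus\mathbb C\,k(\xi)l$ and $W^\perp=V_2\oplus V_1\oplus S^2_0\Sigma$. Put $(U,w)=(V,2-n)$ in case (a) and $(U,w)=(W^\perp,n-2)$ in case (b), and write $U_i=U\cap V_i$.

The form $b$ is invariant under the stabilizer of the covector $\xi$ in the complexification of $\co(g)$. This stabilizer contains the sum of the boost and the dilation. Therefore
\begin{equation}
b(U_i,U_j)=0\qquad\text{unless}\qquad i+j=w.
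\label{weights}
\end{equation}
It also contains $\so(\Sigma)$ and the null rotations $\n=\xi\wedge\Sigma$, which raise the degree by one. Suppose $b\ne0$, and take the largest $j$ with $b(U,U_j)\neq0$. For $h'\in U_j$ and $N\in\n$ we have $b(Nh,h')=-b(h,Nh')=0$. So $b$ induces a non-zero $\so(\Sigma)$-invariant pairing between $U/\n U$ and $U_j$.

(a) Here $V/\n V\cong V_{-2}$, so $j=4-n$ and $n\leq6$. We obtain a non-zero $\so(\Sigma)$-invariant functional on $V_{4-n}$ which vanishes on $W\cap V_{4-n}$. For $n=3$ this is impossible because $V_1\subset W$. For $n=4$ and $n=5$ it is impossible because $S^2_0\mathbb C^2$ and $\mathbb C^3$ have no such functionals. For $n=6$, condition (\ref{weights}) leaves only $V_{-2}\times V_{-2}$, which gives $B_0$.

(b) For $n=3$ the degrees in $U$ are $1$ and $2$, while $w=1$, so (\ref{weights}) gives $b=0$. For $n\geq4$ we have $U/\n U\cong S^2_0\Sigma$, in degree zero. Hence $j=n-2$, which forces $n=4$. But $S^2_0\mathbb C^2$ has no invariant pairing with the trivial module $U_2$.

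\section{Lagrangians in the original variables}

We begin with the operators that represent presymplectic currents.

\begin{theorem}\label{T1}
Let $\Delta,\Delta'$ be operators on an open subset of $\E$ such that $\ell^*\Delta=\Delta'\ell$. Then locally $\Delta=S\ell$ for some operator $S$.
\end{theorem}

\Proof

Write $\Delta(h,\beta)=\Delta_0h+\Delta_1\beta$. We may assume $g^{11}\neq0$. Dividing $\Delta_0$ by $P$ and subtracting the corresponding operator $S\ell$ from $\Delta$, we arrange that $\Delta_0$ has degree at most one in $\D_1$. We shall show that now $\Delta=0$. Setting $\beta=0$ in the hypothesis gives
\begin{equation}
P^*\Delta_0=AP,\qquad K^*\Delta_0=A'P
\label{two}
\end{equation}
for some operators $A,A'$.

Suppose that $\Delta_0\ne0$, and let $m$ be its order and $B$ its symbol. As $B$ has degree at most one in $\xi_1$, it does not vanish identically on the null cone. We work near a jet where its restriction to the cone is non-zero, and regard it as the form $\langle Bh,h'\rangle\in H^-_m$. By the first equation (\ref{two}), $A$ also has order $m$ and symbol $B$, so $\T B=0$ by (\ref{transport}). The second equation gives $B(V,W)=0$. For $n\neq6$ this contradicts Lemmas \ref{L3} and \ref{L4}.

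\medskip

Let $n=6$. Then $m=4$ and $B=cB_0$, where $c=c(x,g)\neq0$. Since $DB_0=0$, we have $\xi^a\D_ac=0$ for all null $\xi$, so $c$ is constant. Denote by $\Lambda_0$ and $\Lambda_2$ the operator $h\mapsto D^aD^bh_{ab}$ acting on $V$ and on $V[-2]$, and let $F=d\omega$. It is shown in the Appendix that $C=\Box\Lambda_0-\Lambda_2P$ has order at most two, with symbol
\begin{equation}
\tau(h)=2(n-4)F(\xi,h\xi)-\frac{2s}{n}\,h(\xi,\xi).
\label{tau}
\end{equation}
For $n=6$ the operator $\Box$ on densities of weight $-2$ is self-adjoint. Therefore
$$
P^*\Lambda_2^*\Lambda_0=\Lambda_0^*\Lambda_2P+\Lambda_0^*C-C^*\Lambda_0 .
$$
The symbol of $\Lambda_2^*\Lambda_0$ is $B_0$. Hence $\Delta_0=c\Lambda_2^*\Lambda_0+\widetilde\Delta+\widetilde SP$, where $\widetilde\Delta$ has order at most three. Let $\widetilde B$ be its symbol of order three. The first equation (\ref{two}) and (\ref{transport}) now give
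\begin{equation}
2\,\T\widetilde B+c\rho=0,\qquad
\rho(h,h')=h'(\xi,\xi)\,\tau(h)-h(\xi,\xi)\,\tau(h').
\label{source}
\end{equation}
The differential function $\rho$ has order two, so $\widetilde B$ has order at most one by Lemma \ref{L3}(a).

In the notation of Lemma \ref{L4}, take $h'=l\otimes l$ and $h=l\otimes e+e\otimes l$ with $e\in\Sigma$. Then $\rho(h,h')=4F(\xi,e)$. By (\ref{lead2}), equation (\ref{source}) implies that
$$
[F(\xi,e)]_2=(\xi\cdot\eta)(e\cdot\alpha)-(e\cdot\eta)(\xi\cdot\alpha)
$$
is divisible by $\xi\cdot\eta$ in $\M$. So it must vanish on $\ker\sigma(\eta)$ whenever $\xi\cdot\eta=0$. Choose a null $\eta\in\Sigma$ and $e\in\Sigma$ with $e\cdot\eta=1$. Since $k(\eta)$ is injective, its transpose is onto, and there is $h_1\in V$ with $h_1\eta=4l$. The pair $(h_1,\alpha=l)$ lies in $\ker\sigma(\eta)$, and the above expression takes the value $-1$ on it. This is a contradiction.

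\medskip

Thus $\Delta_0=0$ in all dimensions. The hypothesis now gives $P^*\Delta_1\beta=A(Ph+2K\beta)$ for all $h,\beta$. Hence $AP=0$, so $A=0$ and $\Delta_1=0$. Theorem \ref{T1} follows.

\bigskip

We can now list all Lagrangians whose field equations are consequences of (\ref{EW}). Let $I$ be the ideal of differential functions generated by $E$ and its total derivatives.

\begin{theorem}\label{T2}
The Euler-Lagrange expression of a Lagrangian $L(g,\omega)$ vanishes on all Einstein-Weyl structures if and only if, near each point of $\E$, $L$ is the sum of a total divergence and an element of $I^2$.
\end{theorem}

\Proof

Sufficiency is clear. For necessity we work on the preimage in $\E$ of a ball in some $\E^r$, which has no de Rham cohomology in positive degrees. We use Vinogradov's $\mathcal C$-spectral sequence $E_r^{p,q}$, which converges to this cohomology. By (\ref{cancel}) our system is $\ell$-normal. For such systems the following facts hold \cite{Vin,KV}:

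\smallskip

\noindent(1) $E_1^{p,q}=0$ if $p\geq1$ and $q\neq n-1,n$ (the two-line theorem).

\noindent(2) $E_1^{0,n}$ consists of Lagrangians on $\E$ modulo divergences, and $d_1$ is induced on it by the Euler operator.

\noindent(3) $E_1^{1,n-1}=\ker\ell^*$, and $d_1:E_1^{0,n-1}\to E_1^{1,n-1}$ sends a conservation law to its characteristic.

\noindent(4) $E_1^{2,n-1}$, which contains the classes of presymplectic currents, consists of the operators $\Delta$ with $\ell^*\Delta=\Delta^*\ell$, modulo those of the form $S\ell$ with $S^*=S$.

\smallskip

\noindent By Theorem \ref{T1}, any $\Delta$ as in (4) equals $S\ell$. By (\ref{cancel}) the local operators $S$ agree on overlaps, and $S^*=S$. Thus $E_1^{2,n-1}=0$.

The class of $L$ in $E_1^{0,n}$ is killed by $d_1$ by assumption, and by all higher differentials because their targets vanish. It survives to $E_\infty^{0,n}=0$, and no differential arrives at this position, so it is zero. Integrating by parts, we find $L=\langle\psi,E\rangle$ up to a divergence. The assumption on $L$ now reads $\ell^*\psi=0$ on $\E$. The class $\psi\in E_1^{1,n-1}$ is also killed by all differentials, so it lies in the image of $d_1$. By (3), some $\psi'$ which agrees with $\psi$ on $\E$ makes $\langle\psi',E\rangle$ a divergence. Since $\langle\psi-\psi',E\rangle\in I^2$, Theorem \ref{T2} follows.

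\medskip

\noindent{\bf Remark.} The passage from presymplectic currents to Lagrangians is a general feature of $\ell$-normal systems, see \cite{Druzhkov}. Theorem \ref{T2} also covers truncations of larger theories: if a differential operator sends all Einstein-Weyl structures to extremals of a Lagrangian in other fields, then the theorem applies to the pull-back of that Lagrangian.

\section{Lagrangians with auxiliary fields and potentials}

Theorems \ref{T1} and \ref{T2} leave one possibility open. The fields of the Lagrangian might determine $(g,\omega)$ locally without being locally determined by them.

\medskip

\noindent{\bf Example.} The dKP equation $u_{xt}-(uu_x)_x=u_{yy}$ follows, via $u=\varphi_x$, from the Euler-Lagrange equation $\varphi_{xt}-\varphi_x\varphi_{xx}=\varphi_{yy}$. The two linearized equations are intertwined by $\partial_x$, and the inverse $\partial_x^{-1}$ makes sense near a generic characteristic covector.

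\medskip

To include such cases we use formal pseudodifferential operators near a non-zero covector $\xi_0$ at a point $x_0$. These are formal series $\sum_{j\leq m}a_j(x,\xi)$, composed by the Leibniz formula. The term $a_j$ is smooth in $x$, and is holomorphic and homogeneous of degree $j$ in $\xi$, on a fixed conic neighbourhood of $(x_0,\xi_0)$. Relations (\ref{cancel}) and (\ref{transport}) rest only on the Leibniz formula and remain valid for them.

Let $L$ be a Lagrangian for finitely many fields $\varphi$, with Euler-Lagrange expression $\EL$. Let $\Psi$ be a nonlinear differential operator which assigns a pair $([g],D)$ to $\varphi$. Along an extremal, denote by $J=J^*$ and $\Psi'$ the linearizations of $\EL$ and $\Psi$.

\medskip

\noindent{\bf Definition.} {\it The pair $(L,\Psi)$ is an action principle for the Einstein-Weyl equations if

\smallskip

\noindent{\rm (i)} $E(\Psi\varphi)$ is a linear combination of $\EL$ and finitely many of its total derivatives,

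\smallskip

\noindent and there is a family of smooth local extremals with the following properties:

\smallskip

\noindent{\rm (ii)} the jets of the structures $\Psi\varphi$, taken at all points and in all coordinate systems, are dense in some non-empty open subset of $\E$;

\noindent{\rm (iii)} for each extremal of the family and each point $x_0$, there is a non-zero null covector $\xi_0$ at $x_0$ near which one can find formal pseudodifferential operators satisfying
\begin{equation}
\begin{gathered}
J\Phi=\Theta\ell,\qquad \Psi'\Phi=1+A\ell+Z,\qquad \Phi\Psi'=1+A'J+Z',\\
\ell Z=0,\qquad JZ'=0.
\end{gathered}
\label{equiv}
\end{equation}}

Condition (i) says that the field equations imply (\ref{EW}), and (ii) says that their solutions are not confined to a special subclass. Condition (iii) says that $\Phi$ inverts $\Psi'$ on linearized solutions, up to the gauge transformations $Z,Z'$. The coefficients in (iii) may depend on the extremal in any way.

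For example, if $\varphi=(g,\omega)$ and $\EL$ generates the differential ideal $I$, the conditions hold with $\Phi=1$. Frames, independent connections and other auxiliary fields, expressible through $(g,\omega)$ up to gauge, lead to a differential operator $\Phi$. Potentials lead to denominators, as in the Example. The Lagrangian $\psi^{ab}E_{ab}$ satisfies (i) and (ii), so (iii) cannot be omitted.

\begin{theorem}\label{T3}
The Einstein-Weyl equations admit no action principle, in any dimension $n\geq3$ and any signature.
\end{theorem}

The coefficients of our operators are no longer differential functions on $\E$. We therefore need a version of Sect.~3 for an individual solution. It is an analogue of the absence of Killing tensors for a generic metric \cite{KM}.

\begin{lemma}\label{L5}
For each $m$ there is an open dense set $\mathcal U_m\subset\E$ with the following property. On any smooth Einstein-Weyl structure, a smooth section $B$ of $H^+_m$ with $\T B=0$ vanishes at every point where the jet of the structure belongs to $\mathcal U_m$.
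\end{lemma}

\Proof

The symbol of $\T$ is multiplication by $\xi\cdot\eta$, which is injective for every complex $\eta\ne0$. By the Nullstellensatz the system $\T B=0$ has finite type: for some $r\geq2$, its prolongation expresses all $r$-th derivatives of $B$ through lower ones. So the $(r-1)$-jet $z$ of a solution satisfies a linear system $\partial_az=A_az$, where the $A_a$ are differential functions on $\E$.

Consider the linear constraints on $z$ given by $\T B=0$ and by the curvature of $\D_a-A_a$, together with all their repeated covariant derivatives. Every solution obeys them. Their rank is bounded and lower semicontinuous, hence locally constant on an open dense set $\mathcal U_m$. There they cut out a subbundle which is preserved by the connection and is flat.

By Lemma \ref{L2} this subbundle has a local basis of parallel sections $z_i$ which are differential functions. Their components $B_i$ satisfy $\T B_i=0$, so $B_i=0$ by Lemmas \ref{L3}(b) and \ref{L4}(b). On the given structure $z$ is a linear combination of the $z_i$, whence $B=0$.

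\bigskip

\centerline{\bf Proof of Theorem \ref{T3}:}

\medskip

Suppose that $(L,\Psi)$ is an action principle. Linearizing (i) gives $\ell\Psi'=\Xi J$ for a differential operator $\Xi$. Set $\Pi=\Psi'\Xi^*$. Then
\begin{equation}
\ell\Pi=\Xi J\Xi^*=\Pi^*\ell^* .
\label{Pi}
\end{equation}
(Operators with this property are the Lagrange anchors of \cite{KLS}.) The operator $\Pi$ is differential, and its order is bounded by a number $m_1$ independent of the extremal. Only finitely many of the spaces $H^+_m$ with $m\leq m_1$ are non-zero. By (ii) we can fix an extremal, a point $x_0$ and a neighbourhood of it on which the jets of $\Psi\varphi$ lie in all the corresponding sets $\mathcal U_m$. Take $\xi_0$ as in (iii). We shall show that $\Pi$ is invertible on solutions, and also that it is pure gauge.

\medskip

\noindent{\bf Step 1: $\Pi$ has a left inverse.} By (\ref{equiv}), $\Xi\Theta\ell=\ell\Psi'\Phi=(1+\ell A)\ell$ and $\ell^*\Theta^*Z'=\Phi^*JZ'=0$. So (\ref{cancel}) gives $\Xi\Theta=1+\ell A$ and $\Theta^*Z'=0$. Put $\Delta=\Theta^*\Phi$. Then $\ell^*\Delta G=\Phi^*J\Phi G=\Phi^*\Theta\ell G=0$. Using also $J\Xi^*=\Psi'^*\ell^*$, we obtain
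\begin{equation}
\Delta G=0,\qquad
\Delta\Pi=\Theta^*(1+A'J)\Xi^*=1+(A^*+\Theta^*A'\Psi'^*)\,\ell^* .
\label{inverse}
\end{equation}

\noindent{\bf Step 2: removal of the gauge modes.} Choose a non-null vector field $X$ near $x_0$ with $\xi_0(X)\ne0$. The hyperplane $\xi(X)=0$ meets the null quadric transversally. Since $DX(x_0)$ can be prescribed freely, we may assume that
$$
q=\T\bigl(\xi(X)\bigr)=\xi^a\xi_bD_aX^b
$$
vanishes identically on no component of this intersection, for $x$ near $x_0$. Let $\A$ be the algebra of formal pseudodifferential operators whose terms are polynomial in $\xi$ and $\xi(X)^{-1}$.

As $k(\xi)$ is injective for all $\xi\neq0$, the Nullstellensatz provides a homogeneous polynomial matrix $\kappa(x,\xi)$ with $\kappa k=\xi(X)^N\,{\rm Id}$ for some $N$. Hence $K$ and $K_0$ have left inverses $K^-,K_0^-\in\A$ with the same principal symbol. The projectors
$$
\pi=1-KK^-,\qquad \pi_0=1-K_0K_0^-
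$$
have order zero and a common symbol $p$. The kernel of $p$ is $W$, and the image of $p^*$ is $W^\perp$. Put $\bar P=\pi P$. By (\ref{gauge}) we have $\bar PK_0=0$, so $\bar P=\bar P\pi_0$.

Let $\Pi_1$ be the $h$-component of $\Pi$. Multiplying (\ref{Pi}) by $\pi$ on the left and by $\pi^*$ on the right, we get
\begin{equation}
\bar P\,\bar\Pi=\bar\Pi'\bar P^*,\qquad
\bar\Pi=\pi_0\bar\Pi\pi^*,\qquad \bar\Pi'=\pi\bar\Pi'\pi_0^*,
\label{reduced}
\end{equation}
where $\bar\Pi=\pi_0\Pi_1\pi^*$ and $\bar\Pi'=\bar\Pi^*$.

\medskip

\noindent{\bf Step 3: $\bar\Pi\in\A\bar P^*$.} Consider any pair in $\A$ satisfying (\ref{reduced}), with $\bar\Pi$ of order $m\leq m_1$ and symbol $B=pBp^*$. Comparing symbols, we see that $\bar\Pi'$ has the same order and symbol. Equation (\ref{reduced}) can be written as $\pi(P\bar\Pi-\bar\Pi'P^*)\pi^*=0$. By (\ref{transport}), $p(\T B)p^*=0$ on the null cone. Let $b$ be the restriction of the form $\langle B\,\cdot\,,\cdot\rangle$ to $W^\perp$. Since $W^\perp$ is parallel along null geodesics, $\T b=0$.

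We claim that $b$ has no pole at $\xi(X)=0$. Write $b=\xi(X)^{-\nu}b'$, where $b'$ is a smooth section of $H^+_{m+\nu}$. Then $\xi(X)\,\T b'=\nu qb'$. If $\nu>0$, the choice of $X$ forces $b'$ to vanish at $\xi(X)=0$, and $\nu$ can be lowered. Thus $b$ is a smooth section of $H^+_m$, and $b=0$ by Lemma \ref{L5}.

It follows that $B$ vanishes on the cone, so $B=|\xi|^2y$ with $y=pyp^*$. Choose $Y=\pi_0Y\pi_0^*\in\A$ with symbol $y$. The pair $\bar\Pi-Y\bar P^*$, $\bar\Pi'-\bar PY$ again satisfies (\ref{reduced}), and has lower order. Repeating this step and summing the resulting formal series, we find $\bar\Pi\in\A\bar P^*$.

\medskip

\noindent{\bf Step 4: the contradiction.} Near $\xi_0$, write $\equiv$ for equality modulo operators of the form $Y\bar P^*$. We have $\ell^*\pi^*=(\bar P^*,0)\equiv0$, and so $\ell\Pi\pi^*\equiv0$ by (\ref{Pi}). By Step 3, $\Pi_1\pi^*\equiv K_0N_1$, where $N_1=K_0^-\Pi_1\pi^*$. Therefore $\Pi\pi^*-GN_1\equiv(0,N_2)$ for some $N_2$. Applying $\ell$ gives $KN_2\equiv0$, and applying $K^-$ gives $N_2\equiv0$. Thus $\Pi\pi^*\equiv GN_1$, and (\ref{inverse}) yields
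$$
\pi^*\equiv\Delta\Pi\pi^*\equiv\Delta GN_1=0 .
$$
So $\pi^*=Y\bar P^*$, where we may take $Y=Y\pi_0^*$. Passing to principal symbols, we see that $p^*$ is divisible by $|\xi|^2$, and hence vanishes at $\xi_0$. But its rank is $\dim V-n=\frac12(n+1)(n-2)>0$. Theorem \ref{T3} follows.

\section{Appendix: variations and Bianchi identities}

Here we derive (\ref{ell}) and (\ref{tau}). Our conventions are $[D_a,D_b]v^c=R_{ab}{}^c{}_dv^d$, $R_{bd}=R_{ab}{}^a{}_d$ and $F_{ab}=\partial_a\omega_b-\partial_b\omega_a$. On densities of weight $w$ we have $[D_a,D_b]=wF_{ab}$. Moreover,
$$
R_{ab(cd)}=F_{ab}g_{cd},\qquad R_{[ab]}=-\frac n2F_{ab}.
$$

\noindent{\bf The linearization.} Varying (\ref{Gamma}) gives
$$
\delta\Gamma^c_{ab}=\tfrac12\bigl(D_ah^c_b+D_bh^c_a-D^ch_{ab}\bigr)
+\alpha_a\delta^c_b+\alpha_b\delta^c_a-g_{ab}\alpha^c .
$$
Substituting into $\delta R_{ab}=D_c\delta\Gamma^c_{ab}-D_a\delta\Gamma^c_{cb}$, we find
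$$
\delta R_{(ab)}=-\tfrac12\Box h_{ab}+D_cD_{(a}h^c_{b)}-(n-2)D_{(a}\alpha_{b)}-g_{ab}D^c\alpha_c .
$$
On a solution $\delta E$ is trace-free, and commuting the derivatives in the second term produces only terms algebraic in $h$. This proves (\ref{ell}). Taking the trace, we also get
\begin{equation}
\delta s=\Lambda_0h-2(n-1)D^a\alpha_a .
\label{ds}
\end{equation}

\noindent{\bf The operator $C$.} For an arbitrary Weyl structure, the twice contracted Bianchi identity reads
$$
2D^aE_{ab}=(n-2)\Bigl(\frac1nD_bs-D^aF_{ab}\Bigr).
$$
The tensor $F^{ab}$ has weight $-4$, so the Ricci identity gives $D_bD_aF^{ab}=\frac12(4-n)F_{ab}F^{ab}$. Hence (compare \cite{Calderbank})
\begin{equation}
2D^aD^bE_{ab}=\frac{n-2}{n}\,\Box s+\frac{(n-2)(n-4)}{2}\,F_{ab}F^{ab}.
\label{Bianchi}
\end{equation}
Linearize (\ref{Bianchi}) at a solution, in a direction with $\beta=0$. Then $(n-2)\alpha_a=D^bh_{ab}$ and $2\delta E=-Ph$, while (\ref{ds}) becomes $\delta s=-\frac{n}{n-2}\Lambda_0h$. Modulo terms of order at most one in $h$,
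$$
\delta(\Box s)=\Box\delta s-2sD^a\alpha_a,\qquad
\delta(F_{ab}F^{ab})=4F^{ab}D_a\alpha_b .
$$
Therefore, modulo such terms,
$$
(\Box\Lambda_0-\Lambda_2P)h=2(n-4)F^{ab}D_aD^ch_{bc}-\frac{2s}{n}\Lambda_0h,
$$
which is (\ref{tau}).

\section{Concluding remarks}

\noindent{\bf (a)} The theorems concern the full system (\ref{EW}). Special classes of solutions can be variational, as Einstein metrics and the potential dKP equation show. For the same reason there is no conflict with \cite{KR}, where an additional equation is present. It would be interesting to determine which reductions of (\ref{EW}) carry a parallel pairing of polarizations.

\medskip

\noindent{\bf (b)} We have considered Lagrangians of finite order for finitely many fields on the Weyl manifold. Actions on twistor space and other non-local functionals lie outside this setting. Theories with additional propagating fields also remain possible, as $\psi^{ab}E_{ab}$ shows.

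\medskip

\noindent{\bf (c)} Apart from the case $n=6$ of Theorem \ref{T1}, the proofs use only the principal symbol, the gauge symmetry and the transport law of the linearized system. We expect the same method to decide the existence of an action for other conformally invariant equations, such as the self-duality equations in 4D.

\end{document}
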